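# Log-Concave Posteriors Under Differential Privacy With Bounded Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact posterior distribution after bounded statistics are released through the Gaussian mechanism. For every mixture model with known components, including every multinomial model, we prove that a suitable Dirichlet prior makes the joint distribution of the parameter and the release log-concave. The result allows any number of statistics, any number of categories, and any convex constraints. It holds at the standard calibration with $\varepsilon\le 1/2$ and $\delta\le 1/n$, once the sample size $n$ exceeds a universal constant. For categorical data the critical Dirichlet parameter is $3/2$, and we show that this constant and the order of the required noise are sharp. As an application, a data augmentation Gibbs sampler has a spectral gap of order at least $1/n$ in every dimension. This yields polynomial-time sampling from the exact posterior for arbitrary noisy linear queries.

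## 1 INTRODUCTION

An analyst who receives statistics protected by differential privacy (DP) (Dwork et al., 2006) must account for both sampling error and privacy noise. The posterior distribution does this, but its likelihood is an integral over all possible confidential databases (Williams and McSherry, 2010). Little is known in general about the shape of this posterior or the cost of computing it.

One line of work replaces the likelihood with a variational or normal approximation (Karwa et al., 2015; Bernstein and Sheldon, 2018). Awan et al. (2026) give large-sample guarantees for an approximate method. Another line targets the exact posterior by imputing the confidential records. Ju et al. (2022) prove that their imputation sampler is geometrically ergodic under pure DP and a bounded likelihood, without a polynomial bound on its mixing time. Xiong and Ju (2025) obtain explicit rates for the imputation step when $n=2$.

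Kazan and Reiter (2025) examine priors and constraints for a Gaussian model whose mean and variance are released with Laplace noise. They construct an exact sampler, illustrate that enforcing bounds reduces uncertainty, and show that a standard default prior gives an improper posterior. They ask for further development of default priors and for extensions to other models.

Imputation is also related to sampling from Ising models, for which spectral conditions are given by Eldan et al. (2022), Mikulincer and Sohn (2025), and Guo et al. (2026). Those results correspond to binary records with known model parameters. They do not describe the posterior of an unknown parameter.

We ask whether a default prior can make the exact posterior well behaved, whichever statistics are released and whichever convex constraints are imposed. Our contributions are as follows.

1. We prove that, for mixture models and Gaussian noise, an explicit Dirichlet prior makes the parameter and the release jointly log-concave. The posterior remains log-concave if the release is rounded, clipped, or projected onto linear constraints.
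2. We show that the threshold on the prior is sharp, that the noise level is sharp up to a constant factor, and that the result is false for Laplace noise.
3. We bound the spectral gap of the complete Gibbs sampler, including its parameter update, with optimal dependence on $n$. To our knowledge, this gives the first polynomial-time guarantee for the exact posterior of a multinomial parameter under an arbitrary collection of noisy linear queries.

## 2 BACKGROUND AND SETTING

We first describe the release mechanism, and then the model and the prior.

### 2.1 Differential Privacy

Let $X_1,\dots,X_n$ be confidential records in a standard Borel space, and let $t$ map records to $\mathbb R^d$. The curator releases
$$S=Y+Z,\qquad Y=\sum_{i=1}^n t(X_i),\qquad Z\sim\mathcal N(0,I_d),$$
where units are chosen to standardize the noise. If $|t(x)-t(x')|^2\le 2\rho$ for all $x,x'$, the release satisfies $\rho$-zero-concentrated DP (Bun and Steinke, 2016). We assume
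$$\rho\le\rho_n:=\frac1{16\log n}.\tag{1}$$
The classical calibration for $(\varepsilon,\delta)$-DP (Dwork and Roth, 2014, Theorem A.1) corresponds to $\rho=\varepsilon^2/\{4\log(1.25/\delta)\}$. It satisfies (1) whenever $\varepsilon\le1/2$ and $\delta\le1/n$.

### 2.2 The Mixture Setting

The analyst models the records as independent draws from $\sum_{j=1}^K\theta_jP_j$. The distributions $P_j$ are known and arbitrary, and $\theta$ lies in the open simplex $\Theta$. Point masses $P_j$ give the multinomial model. The likelihood is
$$p(s\mid\theta)=(2\pi)^{-d/2}\,E_\theta\big[e^{-|s-Y|^2/2}\big].$$
We consider priors of the form
$$\pi(\theta)\propto r(\theta)\prod_{j=1}^K\theta_j^{\alpha_j-1},\tag{2}$$
where $r\ge0$ is log-concave with positive integral. Taking $r$ to be the indicator of a convex set enforces constraints.

Let $d_j$ be the dimension of the smallest affine space that contains $t(X)$ almost surely when $X\sim P_j$. For categorical data, $d_j=0$ however large $d$ is. Define
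$$\kappa_j=\frac{d_j+1}{2}\Big(1+\frac1{\log n}\Big).$$

We attach a component label $z_i$ to each record, and write $\omega_i=(z_i,x_i)$ and $h_j=\#\{i:z_i=j\}$. Given $(\theta,s)$, the labeled records have law
$$\nu_{\theta,s}(d\omega)\propto e^{-|s-Y|^2/2}\prod_{i=1}^n\theta_{z_i}P_{z_i}(dx_i).\tag{3}$$

## 3 LOG-CONCAVITY UNDER CONSTRAINTS

Without privacy, the likelihood of $\theta$ is log-concave. The private likelihood is a mixture of such likelihoods, and in general it is not log-concave. In this section, we show that a fixed power of each $\theta_j$ corrects this everywhere.

### 3.1 The Joint Distribution

Our main result is proved in Appendices A and B.

**Theorem 1.** *There is a universal constant $n_0$ with the following property. Suppose $n\ge n_0$, (1) holds, and $\alpha_j\ge1+\kappa_j$ for all $j$. Then $\pi(\theta)\,p(s\mid\theta)$ is a log-concave function of $(\theta,s)\in\Theta\times\mathbb R^d$.*

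The constant $n_0$ does not depend on $K$, $d$, $t$, the components, or the prior. In particular, $K$ and $d$ may be far larger than $n$, and the conclusion covers the tails of the posterior and parameters near the boundary.

The theorem follows from the inequality
$$\operatorname{Var}(a\cdot h+\lambda\cdot Y\mid\theta,s)\le|\lambda|^2+\sum_{j=1}^K a_j^2\big(E[h_j\mid\theta,s]+\kappa_j\big),\tag{4}$$
valid for all $a\in\mathbb R^K$ and $\lambda\in\mathbb R^d$. The counts can be of order $n$, so a bound that is correct only up to a factor $1+o(1)$ would not suffice. The additive term $\kappa_j$ determines the prior.

**Corollary 1.** *Under the assumptions of Theorem 1, the following hold.*

*(a) For every $s$, the posterior of $\theta$ and of each linear function of $\theta$ is log-concave. Highest posterior density regions are convex, and every local mode of positive density is global.*

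*(b) The posterior is also log-concave if the curator publishes only a coordinatewise rounding of $S$, the Euclidean projection of $S$ onto a polyhedron, a linear function of $S$, or $S$ plus independent noise with a log-concave density.*

*(c) For every $s$, $\operatorname{Cov}(Y\mid s)\preceq I_d$. For every fixed database, the covariance of $E[Y\mid S]$ over the privacy noise is at most the average of $\operatorname{Cov}(Y\mid S)$ over that noise.*

Part (b) includes clipping and least squares adjustment to nonnegativity and consistency constraints. Part (c) says that no release and no convex constraint can leave the analyst with more variance about the confidential statistics than the mechanism added.

### 3.2 Examples

**Example 1.** A curator releases any collection of margins of a table with $K$ cells. Theorem 1 applies with the $\mathrm{Dirichlet}(2,\dots,2)$ prior, also when cell probabilities are subject to order restrictions or bounds on their margins.

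**Example 2.** A curator releases the first two sample moments of data in $[0,1]$. The analyst takes the $P_j$ to be beta or truncated Gaussian distributions on an arbitrarily fine grid. Then $d_j=2$, and $\alpha_j=3$ suffices. Every posterior draw respects the bounds on the data, and the population mean has a log-concave posterior.

**Example 3.** Queries are chosen adaptively, as in full-batch noisy gradient descent, with a total budget satisfying (1). For a fixed transcript, the likelihood has the form in Section 2.2, with $t$ stacking the queries asked. The same is true for integer-valued queries with discrete Gaussian noise. Corollary 1(a) and Theorem 4 below concern a fixed $s$, so they apply to both cases.

## 4 DEFAULT PRIOR AND NOISE CHOICES

We now examine whether the hypotheses of Theorem 1 can be weakened. The proofs are in Appendix C.

### 4.1 The Critical Prior

For fixed $d_j$ and large $n$, Theorem 1 covers every $\alpha_j>(d_j+3)/2$. No smaller threshold works.

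**Theorem 2.** *Fix an integer $d_*\ge0$ and $0<\alpha<(d_*+3)/2$. There is a model with $\max_jd_j=d_*$ such that, for $\rho=\rho_n$ and all large $n$, the posterior under the $\mathrm{Dirichlet}(\alpha,\dots,\alpha)$ prior is not log-concave at $s=0$.*

For categorical data, the critical value is therefore $3/2$, compared with $1$ in the absence of privacy. The uniform prior falls below it.

### 4.2 The Noise Distribution

**Theorem 3.** *Fix a Dirichlet prior on four categories. For all large odd $n$, there is a single linear query whose posterior at $s=0$ is not log-concave under either (a) the Gaussian mechanism with $\rho=10/\log n$, or (b) the Laplace mechanism with a fixed $\varepsilon>0$.*

Thus (1) is sharp up to its constant. With less noise, or with Laplace noise, the discreteness of the data leaves rapid oscillations in the likelihood that no fixed Dirichlet prior can offset.

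## 5 GIBBS SAMPLING APPLICATION

We consider the data augmentation scheme of Ju et al. (2022), with a random scan and exact full conditionals in place of their Metropolis updates. One iteration has two steps.

1. Draw $\theta$ from the density proportional to $r(\theta)\prod_j\theta_j^{\alpha_j+h_j-1}$.
2. Repeat $n$ times: choose $i$ uniformly and redraw $\omega_i$ from its full conditional under (3).

Let $R$ be the distance from $s$ to the set of possible values of $Y$. For an actual release, $R\le|Z|$, whether or not the model is correct. The next result is proved in Appendix D.

**Theorem 4.** *Suppose $n\ge n_0$, (1) holds, and $\kappa=\min_j(\alpha_j-1-\kappa_j)>0$. For every $s$, the chain of imputed databases is reversible with respect to its posterior and has spectral gap at least*
$$\frac{\kappa}{3(\kappa+2n)}.$$
*If the initial database is drawn from the prior predictive distribution, the draw of $\theta$ at iteration $T+1$ is within total variation distance $\eta$ of the exact posterior whenever*
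$$T\ge3(1+2n/\kappa)\{n(n+R)+\log(1/\eta)\}.$$
*For fixed hyperparameters, the order $1/n$ of the gap cannot be improved in general.*

For categorical data with the $\mathrm{Dirichlet}(2,\dots,2)$ prior, $\kappa\ge1/4$ and an iteration takes $O(nKd)$ arithmetic operations. The total cost is therefore polynomial in $n$, $K$, $d$, $R$, and $\log(1/\eta)$. Convex constraints do not change the bound on the number of iterations. They make Step 1 an ordinary log-concave sampling problem.

## 6 DISCUSSION

At a standard privacy level, the Gaussian mechanism and a suitable default prior give an exact posterior that is log-concave and can be sampled efficiently. Theorem 3 gives curators a reason to prefer Gaussian to Laplace noise that is separate from accuracy.

The results have limits. The components must be known, so the two-parameter Gaussian family is not covered. We have not optimized $n_0$, and the value implicit in the proof is large. The prior is influential when $K$ is large relative to $n$, and we make no claim about frequentist coverage. Unlike the specialized sampler of Kazan and Reiter (2025), ours has a cost per iteration that grows with $n$. Whether it mixes in polynomial time under the uniform prior, where log-concavity fails, remains open.

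## A A SECOND MOMENT BOUND FOR RANDOM SIGNS

In Appendices A, B, and D, $n$ exceeds a universal constant and all implied constants are universal.

We use the Prékopa–Leindler inequality: if nonnegative functions satisfy $f(x)g(y)\le H((x+y)/2)^2$ for all $x,y$, then $\int f\int g\le(\int H)^2$. We also use its consequence that marginals of log-concave functions are log-concave (Prékopa, 1973). The first lemma is classical.

**Lemma 1.** *Let $Q$ have an even log-concave density with respect to a nondegenerate centered Gaussian law $\Gamma$. If $W$ is linear and $\Phi\ge0$ is nondecreasing, then $E_Q\Phi(|W|)\le E_\Gamma\Phi(|W|)$.*

*Proof.* Choose coordinates in which $\Gamma$ is standard and $W$ is a multiple of the first coordinate. Under $Q$, the density of that coordinate relative to $\mathcal N(0,1)$ is even and log-concave, so it is nonincreasing in the absolute value. It is therefore nonpositively correlated with $\Phi(|W|)$. ∎

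### A.1 A Fourier Representation

Let $v_1,\dots,v_k\in\mathbb R^d$, and give $\sigma\in\{\pm1\}^k$ probability proportional to $\exp(-|\sum_l\sigma_lv_l|^2/2)$. We treat two cases together.

- **Balanced case.** Here $k=2n$, $\sum_lv_l=0$, and $|v_l-v_i|^2\le\rho_n$ for all $i,l$. We condition on $\sum_l\sigma_l=0$. Averaging over $i$ gives $|v_l|^2\le\rho_n$.
- **Free case.** Here $k\le n$ and $|v_l|^2\le\rho_n$, with no conditioning.

Let $\gamma$ be the standard Gaussian law of $\phi\in\mathbb R^d$. Put $G_l=v_l\cdot\phi$ and $W_l=\psi+G_l$. In the balanced case, $\int$ denotes integration against $d\psi\,d\gamma$ over $|\psi|\le\pi/2$. In the free case, $\psi=0$ and we integrate against $d\gamma$ only. The Gaussian tail bound gives
$$\gamma(|G_l|>x)\le n^{-8x^2}.\tag{5}$$

In both cases the probability of $\sigma$ is proportional to $\int\exp(\mathrm i\sum_l\sigma_lW_l)$. In the balanced case this uses that $\sum_l\sigma_l$ is even, so the integral over $\psi$ vanishes unless the sum is zero. Summing over $\sigma$ gives, for $i\ne l$,
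$$E[\sigma_i\sigma_l]=-\frac{\int\sin W_i\,\sin W_l\prod_{j\ne i,l}\cos W_j}{\int\prod_j\cos W_j}.\tag{6}$$

The cosines change sign, so we compare them with a positive weight. Let $c(w)=\cos w\cdot\mathbf 1\{|w|\le\pi/2\}$. Let $\tau$ be the odd function with $\tau'(w)=\sec^2(\min\{|w|,1\})$, and put $q(w)=\exp(-\int_0^w\tau)$. Then:

- $\tau=\tan$ and $q=\cos$ on $[-1,1]$;
- $c\le q$ and $|\tau(w)|\le4|w|$;
- $q(w)e^{w^2/2}$ is even and log-concave.

Let $I\subseteq\{1,\dots,k\}$ omit at most two indices. Let $Q_I$ be the probability measure with weight $\prod_{l\in I}q(W_l)$, and let $N_I$ be its normalizing constant. Let $\Gamma_I$ be the Gaussian law with weight $\prod_{l\in I}e^{-W_l^2/2}$. For these two measures, $\psi$ ranges over all of $\mathbb R$ in the balanced case. We drop the subscript when $I$ is the full set.

Every $W_l$, including those with $l\notin I$, satisfies
$$\operatorname{Var}_{\Gamma_I}(W_l)\le\rho_n+1/n.\tag{7}$$
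Indeed, $\phi$ has covariance at most $I_d$ under $\Gamma_I$, which settles the free case. In the balanced case, write $W_l=\bar W+(v_l-\bar v)\cdot\phi$, with averages taken over $I$. Under $\Gamma_I$, the variable $\bar W$ is independent of $\phi$ and has variance $1/|I|$.

Let $B=\{\max_l|W_l|\le1\}$. On $B$ we have $|\psi|\le1$, so the two ranges of $\psi$ give the same set. Lemma 1, (7), and a union bound give
$$Q_I(B^c)=O(n^{-7}),\qquad N_I=O(N).\tag{8}$$
The second bound follows from the first because $N\ge\cos^2(1)\,Q_I(B)\,N_I$.

### A.2 The Oscillating Part Is Negligible

The next lemma plays a role similar to the smoothing bound for lattice Gaussians (Micciancio and Regev, 2007). Since $N$ can be extremely small, the error must be bounded relative to $N$.

**Lemma 2.** *For every $I$ as above, $\int_{B^c}\prod_{l\in I}|\cos W_l|=O(n^{-6})\,N$.*

*Proof.* For fixed $\psi$ and $m\in\mathbb Z^I$, define
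$$g_m(\phi)=\prod_{l\in I}c(W_l-\pi m_l),\qquad F_m(\psi)=\int g_m\,d\gamma.$$
Then $\prod_{l\in I}|\cos W_l|=\sum_mg_m$. The term $m=0$ contributes at most $N_IQ_I(B^c)$. By (8), it suffices to prove
$$\sum_{m\ne0}F_m(\psi)=O(n^{-7})F_0(0)\quad\text{and}\quad F_0(0)\le8nN_I,\tag{9}$$
with the first bound uniform over the range of $\psi$.

*Step 1: a single term.* For $x,y\in[-\pi/2,\pi/2]$,
$$\cos x\cos y=\cos^2\tfrac{x-y}2-\sin^2\tfrac{x+y}2\le\cos^2\tfrac{x-y}2\,\cos^2\tfrac{x+y}2.$$
Put $f_m(\phi)=e^{-|\phi|^2/2}g_m(\phi)$ and $f_*(\phi)=e^{-|\phi|^2/2}\prod_{l\in I}c(G_l)$. The last display and the parallelogram identity give
$$f_m(\phi)f_m(\phi')\le f_m\big(\tfrac{\phi+\phi'}2\big)^2f_*\big(\tfrac{\phi-\phi'}2\big)^2.$$
Discard all $m$ with $f_m\equiv0$, and let $\phi_m$ maximize $f_m$. Applying Prékopa–Leindler to $f_m$, its reflection, and $f_m(\phi_m)f_*$ yields
$$F_m(\psi)\le F_0(0)\,e^{-|\phi_m|^2/2}g_m(\phi_m).\tag{10}$$

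*Step 2: summing the maxima.* Let $A=\{\phi:\max_{l\le k}|G_l|\le2/5\}$. By (5), $\gamma(A)\ge1/2$. Since $A$ is symmetric,
$$\gamma(\phi_m+A)=e^{-|\phi_m|^2/2}\int_A\cosh(\phi_m\cdot\phi)\,d\gamma\ge\tfrac12e^{-|\phi_m|^2/2}.$$

Let $\bar c(w)=\max_{|u|\le2/5}c(w+u)$. We claim that $\sum_{j\in\mathbb Z}\bar c(w-\pi j)^{3/4}\le1$ for all $w$. At most two terms are nonzero, and a single term is at most one. If there are two, they are $\sin^{3/4}(2/5\pm u)$ for some $|u|<2/5$. By concavity their sum is at most $2\sin^{3/4}(2/5)<1$.

For $\phi\in\phi_m+A$, we have $g_m(\phi_m)\le\prod_{l\in I}\bar c(W_l(\phi)-\pi m_l)$. The claim therefore gives
$$\sum_mg_m(\phi_m)^{3/4}\,\mathbf 1\{\phi\in\phi_m+A\}\le1\quad\text{for all }\phi.$$
Integrating shows that, for any set $\mathcal M$ of indices $m$,
$$\sum_{m\in\mathcal M}e^{-|\phi_m|^2/2}g_m(\phi_m)^{3/4}\le2\,\gamma\Big(\bigcup_{m\in\mathcal M}(\phi_m+A)\Big).\tag{11}$$

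*Step 3: the nonzero indices.* First consider those $m$ with $\max_l|G_l(\phi_m)|>7/5$. Each set $\phi_m+A$ lies in $\{\max_l|G_l|>1\}$, which has measure at most $2n^{-7}$. By (10), (11), and $g_m\le1$, these terms sum to at most $4n^{-7}F_0(0)$.

Now suppose $m\ne0$ and $\max_l|G_l(\phi_m)|\le7/5$. Since $g_m(\phi_m)>0$, some $|W_l(\phi_m)|$ exceeds $\pi/2$. Hence $|\psi|\ge b:=\pi/2-7/5>0$, which is impossible in the free case.

In the balanced case, assume $\psi\ge b$ by symmetry. The $2n$ numbers $W_l(\phi_m)$ have average $\psi\ge b$ and are at most $\pi-b$. At least $bn/\pi$ of them therefore lie in $[b/2,\pi-b]$, so
$$g_m(\phi_m)\le\cos(b/2)^{bn/\pi-2}.$$
Write $g_m=g_m^{1/4}g_m^{3/4}$ in (10) and apply (11). These terms sum to at most $2\cos(b/2)^{(bn/\pi-2)/4}F_0(0)$, an exponentially small multiple of $F_0(0)$. This proves the first part of (9).

*Step 4: normalization.* In the free case, $F_0(0)\le N_I$. In the balanced case, Lemma 1 and (5) show that $A$ carries at least half of the integral $F_0(0)$. On $A$, for $|\psi|\le1/(4n)$,
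$$\frac{c(G_l+\psi)}{c(G_l)}\ge\cos\psi-\tan(2/5)\,|\sin\psi|\ge1-|\psi|.$$
Thus $F_0(\psi)\ge\frac12(1-|\psi|)^{2n}F_0(0)\ge F_0(0)/4$ on this interval. Since $c\le q$, integrating over the interval gives $N_I\ge F_0(0)/(8n)$. ∎

### A.3 The Second Moment

Define $\ell_l=\operatorname{Var}_\Gamma(W_l)$ and $D_l=E_Q\tau'(W_l)$. Since $\tan^2w\le w^2+2w^4$ on $[-1,1]$, Lemma 1 gives
$$D_l\le1+\ell_l+6\ell_l^2.\tag{12}$$

**Lemma 3.** *Let $a\in\mathbb R^k$, $\lambda\in\mathbb R^d$, and $b_l=a_l+\lambda\cdot v_l$. In both cases,*
$$E\Big(\sum_lb_l\sigma_l\Big)^2\le|\lambda|^2+\sum_lD_la_l^2+O(n^{-6})\Big(\sum_l|b_l|\Big)^2.$$

*Proof.* Write $\tau_l=\tau(W_l)$. On $B$, the two integrands in (6) equal $\tau_i\tau_l\prod_jq(W_j)$ and $\prod_jq(W_j)$. Also, $\tau'(W_l)-\tau_l^2=1$ on $B$.

Outside $B$, Lemma 2 bounds both integrals in (6) by $O(n^{-6})N$. Hölder's inequality, Lemma 1, and (8) give
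$$E_Q\big[|\tau_i\tau_l|\mathbf 1_{B^c}\big]\le\|\tau_i\tau_l\|_{L^7(Q)}\,Q(B^c)^{6/7}=O(n^{-6}).$$
Therefore, for all $i$ and $l$, including $i=l$,
$$E[\sigma_i\sigma_l]=D_l\mathbf 1\{i=l\}-E_Q[\tau_i\tau_l]+O(n^{-6}).\tag{13}$$

Put $u_l=\lambda\cdot v_l$, $V=\sum_lb_l\tau_l$, and $U=\lambda\cdot\phi+\sum_lu_l\tau_l$. The variable $U$ is minus the derivative of the log density of $Q$ when $\phi$ moves in direction $\lambda$. Integration by parts gives
$$E_Q[UV]=\sum_lD_lb_lu_l,\qquad E_Q[U^2]=|\lambda|^2+\sum_lD_lu_l^2.$$
Since $V^2\ge2UV-U^2$,
$$\sum_lD_lb_l^2-E_Q[V^2]\le|\lambda|^2+\sum_lD_l(b_l-u_l)^2.$$
Combining this with (13) proves the lemma. ∎

## B LOG-CONCAVITY OF THE JOINT DISTRIBUTION

We first prove (4). We use duplicate variables, a classical device for correlation inequalities (Lebowitz, 1974), and then pool the two copies.

*Proof of (4).* Draw two independent databases from $\nu_{\theta,s}$, with statistics $(h,Y)$ and $(h',Y')$. List their $2n$ records $(z_l,x_l)$ in uniformly random order, and let $\sigma_l=\pm1$ indicate which database record $l$ came from.

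Without the Gaussian factors in (3), the listed records would be i.i.d. and $\sigma$ would be an independent, uniform, balanced sign vector. The product of the Gaussian factors is
$$\exp\big(-\tfrac14|Y+Y'-2s|^2-\tfrac14|Y-Y'|^2\big).$$
The sum $Y+Y'$ depends only on the list. Let $\bar t$ be the average of the $t(x_l)$, and put $v_l=(t(x_l)-\bar t)/\sqrt2$. Then $Y-Y'=\sqrt2\sum_l\sigma_lv_l$. Given the list, $\sigma$ therefore follows the balanced law of Appendix A.

With $\lambda'=\sqrt2\lambda$ and $b_l=a_{z_l}+\lambda'\cdot v_l$, we have
$$2\operatorname{Var}(a\cdot h+\lambda\cdot Y)=E\Big(\sum_lb_l\sigma_l\Big)^2.\tag{14}$$

Condition on the list. Set $\xi=n^{-3}$, and apply Lemma 3 to the decomposition
$$b_l=(a_{z_l}+\xi\lambda'\cdot v_l)+(1-\xi)\lambda'\cdot v_l.$$
We use $(x+y)^2\le(1+n^{-3/2})x^2+2n^{3/2}y^2$, together with $D_l\le2$ and $|v_l|\le1$. The error term in Lemma 3 is $O(n^{-4})(|a|^2+|\lambda'|^2)$. The conditional second moment is thus at most
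$$\big\{(1-\xi)^2+O(n^{-7/2})\big\}|\lambda'|^2+\sum_lD_la_{z_l}^2+O(n^{-1/2})|a|^2.\tag{15}$$
The coefficient of $|\lambda'|^2$ is at most one for large $n$.

Let $w_l=(1,v_l)$ and $H_j=\sum_{l:z_l=j}w_lw_l^\top$. Almost surely, $H_j$ has rank at most $d_j+1$. The precision matrix $H$ of $\Gamma$ satisfies $H\succeq H_j$, so
$$\sum_{l:z_l=j}\ell_l=\operatorname{tr}(H^{-1}H_j)\le d_j+1.$$
By (7) and (12),
$$\sum_{l:z_l=j}D_l\le h_j+h_j'+(d_j+1)(1+6\rho_n+6/n).$$
Since $6\rho_n=3/(8\log n)$, expression (15) is at most $2|\lambda|^2+\sum_ja_j^2(h_j+h_j'+2\kappa_j)$ for large $n$. Averaging over the list and using (14) gives (4). ∎

*Proof of Theorem 1.* Every line through $(\theta,s)$ can be written as $\theta_j(u)=\theta_j(1+ua_j)$ and $s(u)=s+u\lambda$. Along it, the likelihood is proportional to
$$E_\theta\exp\Big\{\sum_jh_j\log(1+ua_j)-\tfrac12|s+u\lambda-Y|^2\Big\}.$$
The variables $h$ and $Y$ are bounded, so we may differentiate under the expectation. At $u=0$,
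$$\frac{d^2}{du^2}\log p(s(u)\mid\theta(u))=\operatorname{Var}(a\cdot h+\lambda\cdot Y\mid\theta,s)-\sum_ja_j^2E[h_j\mid\theta,s]-|\lambda|^2.$$
By (4), this is at most $\sum_j\kappa_ja_j^2$. Hence
$$\frac{d^2}{du^2}\log\Big\{p(s(u)\mid\theta(u))\prod_j\theta_j(u)^{\alpha_j-1}\Big\}\Big|_{u=0}\le-\sum_j(\alpha_j-1-\kappa_j)a_j^2\le0.\tag{16}$$
Multiplying by $r$ preserves log-concavity. ∎

*Proof of Corollary 1.* Part (a) follows by fixing $s$ and applying Prékopa's theorem.

In (b), each posterior density is proportional to an integral of the joint density over $s$. For added noise, the integral is against a log-concave function. In the other cases it is over a convex set, with Lebesgue measure on its affine hull. For a projection, the points mapped to the relative interior of a face form the orthogonal sum of that relative interior and the face's normal cone, so the set is a translate of the cone. Prékopa's theorem applies in each case.

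For (c), the marginal density $p(s)$ is log-concave. Differentiating the Gaussian convolution gives
$$\nabla^2\log p(s)=C(s)-I_d,\qquad C(s):=\operatorname{Cov}(Y\mid s)=\nabla_sE[Y\mid s].$$
Thus $0\preceq C(s)\preceq I_d$. For a fixed database, the Gaussian Poincaré inequality $\operatorname{Var}f(Z)\le E|\nabla f(Z)|^2$ gives
$$\operatorname{Var}(u\cdot E[Y\mid S])\le E|C(S)u|^2\le E[u^\top C(S)u].\qquad∎$$

## C SHARPNESS OF THE CONDITIONS

*Proof of Theorem 2.* Choose $J\ge2$ such that
$$\beta:=J\{(d_*+3)/2-\alpha\}-\tfrac12>0.$$
Records lie in $\mathbb Z^{J-1}\times(\mathbb Z^{d_*})^J$, which has dimension $d=J(d_*+1)-1$. Let $w_1,\dots,w_{J-1}$ be the standard basis of $\mathbb Z^{J-1}$, and let $w_J=-\sum_{j<J}w_j$.

Let $P_0$ be the point mass at zero. Under $P_j$, for $1\le j\le J$, the first block equals $w_j$, the $j$th of the remaining blocks is uniform on $\{0,\pm e_1,\dots,\pm e_{d_*}\}$, and the other blocks are zero. Take $t(x)=b_nx$, with $b_n\asymp(\log n)^{-1/2}$ chosen so that $\rho=\rho_n$.

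Consider $\theta(u)=(1-u,u/J,\dots,u/J)$ for $0<u<1$. A record has mean zero and covariance $u\Sigma$, with $\Sigma$ fixed and nonsingular. Its finite support contains zero and generates $\mathbb Z^d$. The lattice local limit theorem (Spitzer, 1976, Section 7) states that $n^{d/2}P(\sum_iX_i=y)$ then differs from the $\mathcal N(0,u\Sigma)$ density at $y/\sqrt n$ by $o(1)$, uniformly in $y$.

After normalization, the weights $e^{-b_n^2|y|^2/2}$ concentrate on $|y|=o(\sqrt n)$. Hence $p(0\mid\theta(u))=c_n\{u^{-d/2}+o(1)\}$, with $c_n$ independent of $u$. Up to constants, the posterior density along this segment converges pointwise to
$$u^{J(\alpha-1)-d/2}(1-u)^{\alpha-1}=u^{-\beta}(1-u)^{\alpha-1}.$$
This function is strictly log-convex near zero. Log-concavity therefore fails at three fixed points for all large $n$. ∎

*Proof of Theorem 3.* Let the categories be $(x_1,x_2)\in\{\pm1\}^2$. The query is $x_1+\beta x_2$ with $\beta=1/(\sqrt n\log n)$, so its sensitivity is $2+2\beta$. Consider the segment $\theta_{x_1,x_2}(u)=(1+ux_2)/4$, and write $L(u)=p(0\mid\theta(u))$. The function $L$ is even, and the log prior has a fixed second derivative at zero. It suffices to show that $L''(0)/L(0)\to\infty$.

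Let $f$ be the density of the privacy noise plus a sum of $n$ fair signs. Let $M_k$ be a sum of $k$ fair signs. Differentiating the product law of the second coordinates gives $L(0)=Ef(\beta M_n)$ and
$$L''(0)=\tfrac{n(n-1)}4E\big[f(\beta M_{n-2}+2\beta)-2f(\beta M_{n-2})+f(\beta M_{n-2}-2\beta)\big].\tag{17}$$
Both $\beta M_n$ and $\beta M_{n-2}$ are sub-Gaussian with variance parameter $1/\log^2n$.

(a) The noise variance is $v=(1+\beta)^2(\log n)/5$. Put $\zeta=e^{-\pi^2v/2}=n^{-\pi^2/10+o(1)}$, and note that $n\zeta/\log^2n\to\infty$. Fourier inversion gives
$$2\pi f''(x)=-\int_{\mathbb R}\phi^2\cos(x\phi)\,e^{-v\phi^2/2}\cos^n\phi\,d\phi.$$
Let $I_n=\int_{-\pi/2}^{\pi/2}\cos^n\phi\,d\phi$, and split the line into intervals of length $\pi$ centered at the points $\pi m$.

The interval $m=0$ contributes $O(I_n/n)=o(I_n\zeta)$. The intervals with $|m|\ge2$ contribute $o(I_n\zeta)$ in total, because $|\phi|\ge3\pi/2$ there. For $m=\pm1$, the factor $\cos^n\phi$ is negative because $n$ is odd. Up to a superpolynomially small error, it concentrates within $n^{-1/3}$ of $\pm\pi$. Thus, uniformly in $x$,
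$$2\pi f''(x)=I_n\zeta\{2\pi^2\cos(\pi x)+o(1)\}.$$
The same splitting gives $f=O(I_n)$. By (17), $L''(0)/L(0)$ is at least a positive constant times $n^2\beta^2\zeta=n\zeta/\log^2n$, which diverges.

(b) The noise has rate $b=\varepsilon/(2+2\beta)$. Since a sum of $n$ signs is odd, $f''=b^2f$ on $(-1,1)$. As $f$ is even, $f(x)=f(0)\cosh(bx)$ there. Everywhere, $f(x)\le f(0)e^{b|x|}$.

When $|\beta M_{n-2}|\le1/2$, the second difference in (17) is at least $4b^2\beta^2f(0)$. The complementary event contributes at most $f(0)e^{-\Omega(\log^2n)}$ to the expectation in absolute value. Also, $L(0)=f(0)(1+o(1))$. Hence $L''(0)/L(0)\ge(1-o(1))\,b^2n/\log^2n\to\infty$. ∎

## D CONVERGENCE OF THE GIBBS SAMPLER

We first need an auxiliary bound for fixed $\theta$. Its second half is the standard local-to-global induction (Alev and Lau, 2020; Anari et al., 2020).

**Lemma 4.** *Under $\nu_{\theta,s}$, square-integrable functions satisfy*
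$$\operatorname{Var}\Big(\sum_if_i(\omega_i)\Big)\le(1+2\rho_n)\sum_i\operatorname{Var}f_i(\omega_i),\qquad\operatorname{Var}g\le2\sum_iE\operatorname{Var}(g\mid\omega_{-i}).$$

*Proof.* Consider (3) with any number $k\le n$ of records and any $s$. Conditioning on a record keeps us in this class. Write $C=1+2\rho_n$.

Draw independent databases $\omega,\omega'$ and condition on the unordered pairs $\{\omega_i,\omega_i'\}$. As in Appendix B, their orientations follow the free law, with $v_i=(t(x_i)-t(x_i'))/\sqrt2$ for a fixed ordering of each pair. Lemma 3 with $\lambda=0$, together with (7) and (12), gives $E(\sum_ib_i\sigma_i)^2\le C|b|^2$. Taking $b_i=f_i(\omega_i)-f_i(\omega_i')$ and averaging proves the first inequality.

Now take $f_i=E[g\mid\omega_i]$. Since $\sum_i\operatorname{Var}f_i=\operatorname{Cov}(g,\sum_if_i)$, the first inequality and Cauchy–Schwarz give $\sum_i\operatorname{Var}f_i\le C\operatorname{Var}g$.

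Let $c_k$ be the largest constant such that $\sum_iE\operatorname{Var}(g\mid\omega_{-i})\ge c_k\operatorname{Var}g$ for all systems of $k$ records. Then $c_1\ge1$. Conditioning on each record in turn and summing gives
$$(k-1)\sum_iE\operatorname{Var}(g\mid\omega_{-i})\ge c_{k-1}\sum_i(\operatorname{Var}g-\operatorname{Var}f_i)\ge c_{k-1}(k-C)\operatorname{Var}g.$$
Therefore
$$c_n\ge\prod_{k=2}^n\Big(1-\frac{2\rho_n}{k-1}\Big)\ge1-2\rho_n(1+\log n)\ge\tfrac12.\qquad∎$$

We also use the inequality of Brascamp and Lieb (1976). Suppose a probability density on a convex domain is proportional to $re^{-V}$, where $r$ is log-concave and $V$ is smooth with positive definite Hessian. Then $\operatorname{Var}f\le E[\nabla f^\top(\nabla^2V)^{-1}\nabla f]$.

*Proof of Theorem 4.* All expectations are under the joint posterior given $s$. Let $g(\omega)$ be bounded, and put $f(\theta)=E[g\mid\theta]$.

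In a tangent direction $(\theta_ja_j)_j$, the derivative of $f$ is $\operatorname{Cov}(g,a\cdot h\mid\theta)$. Lemma 4 gives $\operatorname{Var}(a\cdot h\mid\theta)\le2n|a|^2$, so the squared derivative is at most $2n|a|^2\operatorname{Var}(g\mid\theta)$. By (16), the posterior density has the form $re^{-V}$, where the second derivative of $V$ in this direction is at least $\kappa|a|^2$. The Brascamp–Lieb inequality gives $\operatorname{Var}f\le(2n/\kappa)E\operatorname{Var}(g\mid\theta)$. Hence
$$\operatorname{Var}g\le(1+2n/\kappa)\,E\operatorname{Var}(g\mid\theta).\tag{18}$$
This extends to square-integrable $g$ by density.

Next we compare the sampler with exact imputation, in the manner of Qin et al. (2025). Let $G_\theta$ be the operator of one random record update. It is an average of orthogonal projections in $L^2(\nu_{\theta,s})$, and by Lemma 4 its gap is at least $1/(2n)$. The operator $P$ of a full iteration satisfies
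$$\langle g_1,Pg_2\rangle=E\,\langle g_1,G_\theta^{\,n}g_2\rangle_{\nu_{\theta,s}}.$$
It is therefore self-adjoint and positive semidefinite, and
$$\langle g,(I-P)g\rangle\ge(1-e^{-1/2})\,E\operatorname{Var}(g\mid\theta)\ge\tfrac13E\operatorname{Var}(g\mid\theta).$$
Together with (18), this gives the stated gap.

The possible values of $Y$ form a set of diameter at most $n$, so $R\le|s-Y|\le R+n$. The density of the prior predictive law of $\omega$ with respect to its posterior is thus at most $e^{n(n+R)}$. After $T$ iterations, the total variation distance is at most
$$\exp\Big\{n(n+R)-\frac{\kappa T}{3(\kappa+2n)}\Big\}.$$
Drawing $\theta$ given $\omega$ cannot increase this distance, which proves the bound on $T$.

Finally, take two categories, a constant statistic $t$, and the $\mathrm{Dirichlet}(\alpha,\alpha)$ prior. Then $h_1$ is beta-binomial, and
$$\frac{\langle h_1,(I-P)h_1\rangle}{\operatorname{Var}h_1}\le\frac{E\operatorname{Var}(h_1\mid\theta)}{\operatorname{Var}h_1}=\frac{2\alpha}{2\alpha+n}.$$
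The gap is therefore $O(1/n)$ in this case. ∎
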